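\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{formula}[theorem]{Formula}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mytable}[theorem]{Table}
\newtheorem*{againzero}{Theorem \ref{thm:zero}}
\newtheorem*{againsmall}{Theorem \ref{thm:small}}
\newtheorem*{againformula}{Theorem \ref{thm:formula}}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.2}

\newcommand{\Snew}{S_k^{\textnormal{new}}(\Gamma_0(N),\chi)}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Trivial Newspaces with Nebentypus: A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a Dirichlet character modulo $N$, and let $k\ge2$ satisfy
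$\chi(-1)=(-1)^k$. Ross showed that $\Snew$ vanishes for one infinite family of
triples $(N,k,\chi)$ and for exactly $79$ others. His proof ends with a computer
search through the levels $N<424094$. We give a short proof that uses no
computer. The vanishing condition becomes an equation
$k-1=\pm4/x\pm3/y+6/z$ with multiplicative denominators, which we solve by hand.
On the way we obtain brief proofs of Ross's explicit dimension formula and of
his finiteness theorem for newspaces of bounded dimension.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{triple} $(N,k,\chi)$ consists of a level $N\ge1$, a weight
$k\ge2$, and a Dirichlet character $\chi$ modulo $N$ with $\chi(-1)=(-1)^k$. We
write $f$ for the conductor of $\chi$, and $\Snew$ for the new part of the space
of cusp forms $S_k(\Gamma_0(N),\chi)$. A triple is \emph{degenerate} if
$2\mid f$ and $2\parallel N/f$.

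For which triples is there no newform? In weight $2$ with trivial character, the
answer is due to Halberstadt and Kraus \cite{HK}; see also Martin \cite{martin}.
Shemanske, Treneer and Walling \cite[Theorem 6.1]{STW} gave a lower bound for
the dimension of a class of newspaces with character. The complete answer was
found by Ross, and our aim is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{ross}}]\label{thm:zero}
The space $\Snew$ is zero if and only if $(N,k,\chi)$ is degenerate or is one of
the $79$ triples in Table \ref{table:zero}.
\end{theorem}

We also reprove the companion result that only the degenerate triples keep the
dimension from tending to infinity.

\begin{theorem}[{\cite[Theorem 1.3]{ross}}]\label{thm:small}
For each $B\ge0$, only finitely many nondegenerate triples satisfy
$\dim\Snew\le B$.
\end{theorem}

Both theorems come from an explicit formula, which is due to Martin
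\cite{martin} for trivial character and to Ross in general.

\begin{theorem}[{\cite[Theorem 1.4]{ross}}]\label{thm:formula}
For every triple,
\[
\dim\Snew=\frac{k-1}{12}A-c_3(k)X-c_4(k)Y-\frac12Z+c_0(k,\chi)\,\mu(N/f).
\]
Here $c_0,c_3,c_4$ are as in Formula \ref{form:full}, and $A,X,Y,Z$ are the
products over $p\mid N$ of the integers $A_p,X_p,Y_p,Z_p$ given in Formulas
\ref{form:A}--\ref{form:XY}.
\end{theorem}

In \cite{ross} this formula is derived through partial Dirichlet convolutions,
whose values are checked case by case in an appendix. Each term is then
estimated against a power of $N$, using explicit bounds for arithmetic functions
such as $2^{\omega(N)}$. This leaves all $N<424094$ to be examined by machine.

We start from the same two classical formulas and make two changes. First, we
read the local factors off rational generating functions, which removes the need
for the appendix. Second, we divide by the main term $A$ rather than estimating
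it. The quotients $A/X$, $A/Y$, $A/Z$ are products of local quotients, and with
one exception these have absolute value at least $1$. A single large local
factor therefore forces the newspace to be nonzero, whatever happens at the
other primes. Theorem \ref{thm:small} follows in a few lines. Moreover, with the
same exception, the finite local factors of $A/X$ and $A/Y$ are integers. This
lets us solve for the exceptional triples, and the whole calculation is written
out below. We do not revisit the other results of \cite{ross}, such as the list
of one-dimensional newspaces.

The idea of passing to the newspace one multiplicative term at a time is taken
from \cite{martin} and \cite{ross}; in particular, \eqref{eq:factor} below is a
form of \cite[Lemma 4.1]{ross}. Trace formulas are sieved prime by prime in a
similar way in \cite{BLS} and \cite{child}. However, the only results on modular
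forms that we assume are Formulas \ref{form:full} and \ref{form:new}.

Section \ref{sec:classical} recalls those two formulas and factors their terms.
Section \ref{sec:explicit} evaluates the factors and proves Theorem
\ref{thm:formula}. Section \ref{sec:small} treats the degenerate triples and
proves Theorem \ref{thm:small}. Section \ref{sec:zero} proves Theorem
\ref{thm:zero}.

\section{The dimension of \texorpdfstring{$\Snew$}{the newspace}}
\label{sec:classical}

We identify $\chi$ with the primitive character that induces it. As usual,
$\phi$ and $\mu$ are the Euler and M\"obius functions.

\begin{formula}[{\cite{CO}, \cite[Theorem 7.4.1]{CS}}]\label{form:full}
If $f\mid M$, then
\[
\dim S_k(\Gamma_0(M),\chi)=\frac{k-1}{12}\psi(M)-c_3(k)\rho(M)-c_4(k)\rho'(M)
-\frac12\sigma(M)+c_0(k,\chi).
\]
Here $c_j(k)=\frac{k-1}{j}-\lfloor\frac kj\rfloor$ for $j=3,4$. The number
$c_0(k,\chi)$ is $1$ if $k=2$ and $f=1$, and is $0$ otherwise. Finally,
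\begin{align*}
\psi(M)&=M\prod_{p\mid M}\Bigl(1+\frac1p\Bigr),&
\sigma(M)&=\sum_{\substack{d\mid M\\ \gcd(d,M/d)\mid M/f}}\phi(\gcd(d,M/d)),\\
\rho(M)&=\sum_{\substack{t\bmod M\\ t^2+t+1\equiv0}}\chi(t),&
\rho'(M)&=\sum_{\substack{t\bmod M\\ t^2+1\equiv0}}\chi(t).
\end{align*}
\end{formula}

The second formula is the usual inversion of the Atkin--Lehner--Li
decomposition.

\begin{formula}[{\cite[Corollary 13.3.7]{CS}}]\label{form:new}
Let $\beta$ be the multiplicative function with
$\sum_{j\ge0}\beta(p^j)T^j=(1-T)^2$ for all primes $p$. Then
\[
\dim\Snew=\sum_{f\mid M\mid N}\beta(N/M)\dim S_k(\Gamma_0(M),\chi).
\]
\end{formula}

For a prime $p\mid N$ we always write $r=v_p(N)$ and $\alpha=v_p(f)$. Factor
$\chi=\prod_{p\mid N}\chi_p$, where $\chi_p$ is primitive modulo $p^\alpha$.
Note that $p^\alpha\ne2$, since no character has conductor $2$.

Let $\theta$ be one of $\psi,\rho,\rho',\sigma$, or the constant function $1$.
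For $j\ge\alpha$, let $\theta_p(j)$ be the value of $\theta(p^j)$ formed with
$(\chi_p,p^\alpha)$ in place of $(\chi,f)$. By the Chinese Remainder Theorem,
$\theta(M)=\prod_{p\mid N}\theta_p(v_p(M))$ whenever $f\mid M\mid N$. The
exponents $v_p(M)$ range independently from $\alpha$ to $r$, so
\begin{equation}\label{eq:factor}
\sum_{f\mid M\mid N}\beta(N/M)\theta(M)
=\prod_{p\mid N}\Bigl(\text{coefficient of $T^r$ in }
(1-T)^2\sum_{j\ge\alpha}\theta_p(j)T^j\Bigr).
\end{equation}
We define $A_p,X_p,Y_p,Z_p$ to be the factor at $p$ for
$\theta=\psi,\rho,\rho',\sigma$, respectively.

\section{An explicit formula for the dimension}\label{sec:explicit}

Put $\phi^*(1)=1$, $\phi^*(p)=p-2$, and $\phi^*(p^s)=p^{s-2}(p-1)^2$ for
$s\ge2$. This is the number of primitive characters modulo $p^s$, and
\[
\sum_{s\ge0}\phi^*(p^s)T^s=(1-T)\sum_{s\ge0}\phi(p^s)T^s=\frac{(1-T)^2}{1-pT}.
\]

\begin{formula}\label{form:A}
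We have
\[
A_p=\begin{cases}
\phi^*(p^r)+\phi^*(p^{r-1})&\text{if }\alpha=0,\\
\psi(p^\alpha)\,\phi^*(p^{r-\alpha})&\text{if }\alpha\ge1.
\end{cases}
\]
\end{formula}

\begin{proof}
The series $\sum_{j\ge\alpha}\psi(p^j)T^j$ equals $(1+T)/(1-pT)$ in the first
case and $\psi(p^\alpha)T^\alpha/(1-pT)$ in the second.
\end{proof}

\begin{formula}\label{form:Z}
We have
\[
Z_p=\begin{cases}
2\phi^*(p^{r-\alpha})&\text{if }r<2\alpha,\\
\phi(p^\alpha)-2\phi(p^{\alpha-1})&\text{if }r=2\alpha,\\
\phi^*(p^{r/2})&\text{if $r>2\alpha$ and $r$ is even},\\
0&\text{if $r>2\alpha$ and $r$ is odd}.
\end{cases}
\]
\end{formula}

\begin{proof}
In the sum defining $\sigma_p(j)$, write $d=p^a$ and $p^j/d=p^b$. The condition
$\min(a,b)\le a+b-\alpha$ says that $\max(a,b)\ge\alpha$. Grouping the pairs
$(a,b)$ by $m=\min(a,b)$ gives
\[
\sum_{j\ge\alpha}\sigma_p(j)T^j
=\frac{2T^\alpha}{1-T}\sum_{0\le m<\alpha}\phi(p^m)T^m
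+\frac{1+T}{1-T}\sum_{m\ge\alpha}\phi(p^m)T^{2m}.
\]
After multiplication by $(1-T)^2$, the two fractions become $2T^\alpha(1-T)$ and
$1-T^2$. Now take the coefficient of $T^r$.
\end{proof}

\begin{formula}\label{form:XY}
Let $(E_p,g,D)$ be either $(X_p,\,t^2+t+1,\,-3)$ or $(Y_p,\,t^2+1,\,-4)$, and
let $\varepsilon=\kron Dp$ be the Kronecker symbol. Then $E_p$ has the following
values, and is $0$ in every case not shown.
\[
\begin{array}{l|cccc}
&r=\alpha&r=\alpha+1&r=\alpha+2&r=\alpha+3\\ \hline
\alpha=0,\ \varepsilon\ne0&&\varepsilon-1&-\varepsilon&0\\
\alpha=0,\ \varepsilon=0&&-1&-1&1\\
\alpha\ge1,\ \varepsilon=1&\tau&-\tau&0&0\\
p^\alpha=3,\ D=-3&1&-2&1&0
\end{array}
\]
Here $\tau=\chi_p(t)+\chi_p(t)^{-1}$ for a root $t$ of $g$ modulo $p^\alpha$.
Thus $\tau\in\{2,-1\}$ if $D=-3$, and $\tau\in\{0,\pm2\}$ if $D=-4$.
\end{formula}

\begin{proof}
Let $F=\sum_{j\ge\alpha}\theta_p(j)T^j$, where $\theta$ is $\rho$ or $\rho'$.
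If $\varepsilon\ne0$, then $g$ has $1+\varepsilon$ roots modulo $p$. They lift
uniquely modulo each $p^j$, and are mutually inverse elements of order $3$ or
$4$. So $F=(1+\varepsilon T)/(1-T)$ for $\alpha=0$. For $\alpha\ge1$ we get
$F=\tau T^\alpha/(1-T)$ if $\varepsilon=1$, and $F=0$ if $\varepsilon=-1$.

If $\varepsilon=0$, then $1$ is the only root modulo $p$, and there is no root
modulo $p^2$. So $F$ is $1+T$, $T$, or $0$ according as $\alpha=0$, $\alpha=1$
(which forces $p=3$), or $\alpha\ge2$. Multiplying each $F$ by $(1-T)^2$ gives
the table.
\end{proof}

\begin{againformula}
For every triple,
\[
\dim\Snew=\frac{k-1}{12}A-c_3(k)X-c_4(k)Y-\frac12Z+c_0(k,\chi)\,\mu(N/f).
\]
\end{againformula}

\begin{proof}
Insert Formula \ref{form:full} into Formula \ref{form:new}, and apply
\eqref{eq:factor} to each term. For $\theta=1$ the factor at $p$ is the
coefficient of $T^r$ in $T^\alpha(1-T)$, which is $\mu(p^{r-\alpha})$.
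\end{proof}

Ross puts $\theta_f(L)=\theta(fL)/\theta(f)$ and writes the left side of
\eqref{eq:factor} as $\theta(f)\cdot\beta{*}\theta_f(N/f)$, to be read as $0$
if $\theta(f)=0$. The formula above is therefore his, term by term. His values
of $\beta{*}\theta_f(p^{r-\alpha})$ are our local factors divided by
$\theta_p(\alpha)$.

\section{When the newspace is small}\label{sec:small}

The infinite family comes from the fact that $\phi^*(2)=0$; compare
\cite[Proposition 6.1]{ross}.

\begin{proposition}\label{prop:degenerate}
If $(N,k,\chi)$ is degenerate, then $\Snew=0$.
\end{proposition}

\begin{proof}
At $p=2$ we have $\alpha\ge2$ and $r=\alpha+1<2\alpha$. So $A_2$ and $Z_2$ are
multiples of $\phi^*(2)=0$. Also $X_2=Y_2=c_0(k,\chi)=0$.
\end{proof}

From now on all triples are nondegenerate. We call the pairs $(p^r,\chi_p)$, for
$p\mid N$, the \emph{blocks} of the triple. A block is written $[p^r]$ if
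$\alpha=0$, and $[p^r,p^\alpha]$ otherwise. A subscript, when present, lists the
allowed orders of $\chi_p$. A block is \emph{even} or \emph{odd} as $\chi_p$ is.
Put
\[
x_p=A_p/X_p,\qquad y_p=A_p/Y_p,\qquad z_p=A_p/Z_p,
\]
and let $x=A/X$, $y=A/Y$, $z=A/Z$ be their products over $p\mid N$. A quotient
with denominator $0$ is $\infty$, and $1/\infty=0$.

\begin{lemma}\label{lem:local}
Every block has the following properties.
\begin{enumerate}
\item[(a)] $A_p\ge p^r/4$, and $|X_p|,|Y_p|\le2$.
\item[(b)] Each of $x_p,y_p$ is a nonzero integer or $\infty$, except that
$x_2=-\frac12$ for the block $[2]$.
\item[(c)] If $Z_p\ne0$, then either $r<2\alpha$ and
$z_p=\frac12\psi(p^\alpha)$, or $r=2m\ge2\alpha$ is even and $z_p\ge\psi(p^m)$.
In particular, $z_p\ge p^{r/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\phi^*(p^s)\ge p^s/4$ unless $p^s=2$. In a nondegenerate triple,
$p^{r-\alpha}=2$ only for the block $[2]$, where $A_2=1$. The bounds on $X_p$
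and $Y_p$ are visible in Formula \ref{form:XY}.

(b) Suppose that $|X_p|$ or $|Y_p|$ is $2$ and the block is not $[2]$. Then $p$
is odd, and either the block is $[p]$ or $\alpha\ge1$. So $A_p$ is a multiple of
$p-1$ or of $p+1$, and is even.

(c) The case $r<2\alpha$ is immediate from Formulas \ref{form:A} and
\ref{form:Z}, and there $\frac12\psi(p^\alpha)\ge p^{\alpha-1/2}\ge p^{r/2}$.
If $r=2m\ge2\alpha$, then $0\le Z_p\le\phi^*(p^m)$, so it suffices to show that
$A_p\ge\psi(p^m)\phi^*(p^m)$. For $m=1$ this holds because $A_p$ is $p^2-p-1$ or
$(p+1)(p-2)$. For $m\ge2$ both sides equal $p^{r-3}(p+1)(p-1)^2$.
\end{proof}

Consequently, for every $p\mid N$,
\begin{equation}\label{eq:monotone}
A\ge A_p,\qquad |x|\ge\tfrac12|x_p|,\qquad |y|\ge|y_p|,\qquad z\ge z_p,
\end{equation}
and the factor $\frac12$ can be dropped if $[2]$ is not a block.

Now put
\[
n=k-1,\qquad e=\kron{-3}{n},\qquad e'=\kron{-4}{n}.
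\]
Then $c_3(k)=e/3$ for all $k$, and $c_4(k)=e'/4$ for even $k$. For odd $k$, the
substitution $t\mapsto-t$ shows that every $\rho'(M)$ is $0$, so $Y=0$. Theorem
\ref{thm:formula} thus takes the form
\begin{equation}\label{eq:dim}
12\dim\Snew=A\Bigl(n-\frac{4e}{x}-\frac{3e'}{y}-\frac6z\Bigr)
+12\,c_0(k,\chi)\,\mu(N).
\end{equation}

\begin{againsmall}
For each $B\ge0$, only finitely many nondegenerate triples satisfy
$\dim\Snew\le B$.
\end{againsmall}

\begin{proof}
Let $Q$ be the largest prime power dividing $N$, with $Q=1$ if $N=1$. By Lemma
\ref{lem:local} and \eqref{eq:monotone}, we have $A\ge Q/4$, $|x|\ge Q/16$,
$|y|\ge Q/8$ and $z\ge\sqrt Q$. If the dimension is at most $B$, then
\eqref{eq:dim} gives
\[
1\le k-1\le\frac{48B+136}{Q}+\frac{6}{\sqrt Q}.
\]
This bounds both $k$ and $Q$, and $N$ divides $Q!$.
\end{proof}

\section{When the newspace is zero}\label{sec:zero}

We first dispose of the triples for which the last term of \eqref{eq:dim} is
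nonzero. The answer is classical. It consists of the discriminants of the
rational quaternion algebras with class number one (definite case) or with a
Shimura curve of genus zero (indefinite case).

\begin{lemma}\label{lem:squarefree}
Let $k=2$, let $\chi$ be trivial, and let $N$ be squarefree. Then $\Snew=0$ if
and only if $N\in\{1,2,3,5,6,7,10,13,22\}$.
\end{lemma}

\begin{proof}
For $N=1$ the right side of \eqref{eq:dim} is $1-4-3-6+12=0$. For $N>1$ we have
$A=\phi(N)$, $Z=0$, and $X_p,Y_p\le0$. With $W=4|X|+3|Y|$, the newspace
therefore vanishes exactly when
\[
\phi(N)=\mu(N)(W-12).
\]
If $\mu(N)=-1$, this requires $\phi(N)\le12$. Then $N=2,3,5,7,11,13,30,42$, with
$W=11$, $10$, $8$, $6$, $14$, $0$, $16$, $12$, and the solutions are
$2,3,5,7,13$.

If $N$ has two prime factors, then $W\le28$, so we need $\phi(N)\le16$. Then
$N=6$, $10$, $14$, $15$, $21$, $22$, $26$, $34$, with
$W=14,16,6,8,12,22,0,16$, and the solutions are $6,10,22$.

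Suppose $N$ has at least four prime factors. The smallest values of $|x_p|$
occur at $p=2,3,5,11$, and those of $|y_p|$ at $p=2,3,7,11$. Hence
$|x|\ge\frac12\cdot2\cdot2\cdot5$ and $|y|\ge1\cdot1\cdot3\cdot5$. So
$W/\phi(N)\le\frac4{10}+\frac3{15}<1$, and there is no solution with
$\mu(N)=1$.
\end{proof}

For every other nondegenerate triple, \eqref{eq:dim} shows that the newspace is
zero if and only if
\begin{equation}\label{eq:main}
n=\frac{4e}{x}+\frac{3e'}{y}+\frac6z .
\end{equation}
Only a few blocks can take part in this equation.

\begin{lemma}\label{lem:22}
If \eqref{eq:main} holds, then every block has $A_p\le22$.
\end{lemma}

\begin{proof}
If $z=\infty$, then \eqref{eq:monotone} gives
$1\le8/|x_p|+3/|y_p|\le22/A_p$. Suppose instead that $z<\infty$. Then every
$Z_p$ is nonzero, so $[2]$ is not a block. Hence
$1\le4/|x_p|+3/|y_p|+6/z_p$, and so
\begin{equation}\label{eq:14}
A_p-6Z_p\le4|X_p|+3|Y_p|\le14.
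\end{equation}

For $[p,p]$ the left side is $p-11$. Since $X_{23}=Y_{23}=0$, we get $p\le19$.
For $[p^2]$ the left side is $p^2-7p+11$ and the middle term is $7$, so $p\le5$.
For $[p^2,p]$ the left side is $p^2-7p+16$, so again $p\le5$. In all these cases
$A_p\le20$.

Any other block with $Z_p\ne0$ has $r<2\alpha$ with $\alpha\ge2$, or
$r=2m\ge2\alpha$ with $m\ge2$. If $p\ge5$, then $A_p\ge30$ and $z_p\ge15$, so
$A_p-6Z_p\ge18$, contrary to \eqref{eq:14}. If $p\le3$, then $X_p=Y_p=0$, so
$z_p\le6$. By Lemma \ref{lem:local}(c), either $r<2\alpha$ and
$p^\alpha\in\{4,8,9\}$, or $r\ge2\alpha$ and $p^r=16$. In both cases
$A_p\le12$.
\end{proof}

Tables \ref{table:infinite} and \ref{table:finite} list all blocks with
$A_p\le22$. The values come directly from Formulas
\ref{form:A}--\ref{form:XY}. To evaluate $\tau$, note that a character of order
$d$ modulo $p$ is trivial on an element of order $\ell$ exactly when
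$d\mid(p-1)/\ell$.

\begin{mytable}\label{table:infinite}
The blocks with $A_p\le22$ and $z_p=\infty$ are $[13]$, $[32]$, $[16,4]$,
$[32,4]$, for which $x_p=y_p=\infty$, together with the following.
\[
\begin{array}{|c|cccccccccccc|}
\hline
&[2]&[4]&[8]&[3]&[9,3]&[27],\,[27,3]&[5]&[7]&[11]&[17]&[19]&[23]\\ \hline
x_p&-\frac12&1&\infty&-2&-2&16&-2&\infty&-5&-8&\infty&-11\\
y_p&-1&-1&3&-1&\infty&\infty&\infty&-3&-5&\infty&-9&-11\\ \hline
\end{array}
\]
\end{mytable}

\begin{mytable}\label{table:finite}
The blocks with $A_p\le22$ and $z_p<\infty$. The last two columns refer to a
triple having this block only. They give the right side of \eqref{eq:main} and
the weights $k=n+1$ of the correct parity that solve it.
{\small
\[
\begin{array}{|l|c|ccc|c|c|}
\hline
\text{block}&\text{parity}&x_p&y_p&z_p&\text{right side}&k\\ \hline
{[3,3]}&\text{odd}&4&\infty&2&e+3&3,5\\
{[4,4]},\ [5,5]_4&\text{odd}&\infty&\infty&3&2&3\\
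{[5,5]_2}&\text{even}&\infty&-3&3&2-e'&2,4\\
{[7,7]_2}&\text{odd}&4&\infty&4&e+3/2&\text{none}\\
{[7,7]_3}&\text{even}&-8&\infty&4&(3-e)/2&2\\
{[7,7]_6}&\text{odd}&-8&\infty&4&(3-e)/2&3\\
{[9]}&\text{even}&-5&5&5&(6-4e+3e')/5&2\\
{[16]}&\text{even}&\infty&\infty&6&1&2\\
{[8,8]},\,[32,8],\,[9,9],\,[27,9],\,[11,11]
 &\text{either}&\infty&\infty&6&1&2\text{ if even}\\
{[25]}&\text{even}&19&-19&19/3&(18+4e-3e')/19&2\\
{[13,13]_2}&\text{even}&7&-7&7&(6+4e-3e')/7&2\\
{[13,13]_3}&\text{even}&-14&7&7&(6-2e+3e')/7&2\\
{[13,13]_6}&\text{even}&-14&-7&7&(6-2e-3e')/7&\text{none}\\
{[13,13]_4}&\text{odd}&7&\infty&7&(6+4e)/7&\text{none}\\
{[13,13]_{12}}&\text{odd}&-14&\infty&7&(6-2e)/7&\text{none}\\
{[17,17]_{2,4}},\ [25,5]_2&\text{even}&\infty&9&9&(2+e')/3&2\\
{[17,17]_8}&\text{even}&\infty&-9&9&(2-e')/3&\text{none}\\
{[17,17]_{16}},\ [25,5]_4&\text{odd}&\infty&\infty&9&2/3&\text{none}\\
{[19,19]_{2,3,6}}&\text{either}&10&\infty&10&(3+2e)/5&2\text{ if even}\\
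{[19,19]_{9,18}}&\text{either}&-20&\infty&10&(3-e)/5&\text{none}\\ \hline
\end{array}
\]}
\end{mytable}

It remains to combine these blocks, using at most one for each prime.

\begin{againzero}
The space $\Snew$ is zero if and only if $(N,k,\chi)$ is degenerate or is one of
the $79$ triples in Table \ref{table:zero}.
\end{againzero}

\begin{proof}
By Proposition \ref{prop:degenerate}, it suffices to solve \eqref{eq:main} among
the nondegenerate triples not covered by Lemma \ref{lem:squarefree}. By Lemma
\ref{lem:22}, all blocks lie in Tables \ref{table:infinite} and
\ref{table:finite}. We split into cases according to which terms of
\eqref{eq:main} are nonzero.

\medskip
\noindent\emph{Case 1: $z<\infty$.}
If $N=1$, then $n=4e+3e'+6$ with $n$ odd and $3\le n\le13$. This gives
$k=4,6,8,10,14$. The solutions with one block are in the last column of Table
\ref{table:finite}.

Suppose there are at least two blocks. Every row of Table \ref{table:finite} has
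$|x_p|,|y_p|\ge z_p$, so \eqref{eq:main} forces $z\le13$. If $y$ were finite, we
would have $z\ge3\cdot5$. So $y=\infty$, whence $z\le10$, and even $z\le6$ if
$x=\infty$. The blocks must then be $[3,3]$ and one of $[4,4]$, $[5,5]$,
$[7,7]$. With $[4,4]$ or $[5,5]$ the equation is $n=1$. So $k=2$ and $\chi$ is
an even primitive character modulo $N=12$ or $15$. With $[7,7]_2$ the equation
is $n=(e+3)/4$, which gives $N=21$ and $k=2$. With $[7,7]_{3,6}$ it is
$n=(6-e)/8$, which is impossible.

\medskip
\noindent\emph{Case 2: $z=\infty$ and $e/x=0$.}
The equation is $ny=3e'$. Since $y$ is an integer, $(n,y)$ is $(3,-1)$ or
$(1,3)$. The blocks with $y_p\mid3$ are
\[
[2],\ [3],\ [4]\quad(y_p=-1),\qquad [8]\quad(y_p=3),\qquad
[7],\ [5,5]_2\quad(y_p=-3).
\]
At most two blocks of the first group can occur together. So $y=-1$ gives
$N=2,3,4$ with $k=4$. For $y=3$ we have $k=2$, and we need either $[8]$ alone or
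one block from each of the first and last groups. This gives $N=8,14,21,28$ with
$f=1$, and $N=10,15,20$ with $f=5$. The levels $14$ and $21$ fall under Lemma
\ref{lem:squarefree} and are discarded. The other triples do satisfy $z=\infty$
and $e/x=0$, so they are solutions.

\medskip
\noindent\emph{Case 3: $z=\infty$ and $e'/y=0$.}
The equation is $nx=4e$. Since $2x$ is an integer, $n\mid8$. Thus $k=2,3,5,9$,
and $x=(-2)^h$ with $h=2,1,0,-1$, respectively. Every block other than $[2]$ has
$x_p\mid8$. The available blocks all have $x_p=(-2)^{h_p}$, as follows, and we
need $\sum h_p=h$.
\[
\begin{array}{c|ccccc}
h_p&-1&0&1&2&3\\ \hline
\text{even}&[2]&[4]&[3],\ [5]&&[17],\ [7,7]_3\\
\text{odd}&&&[9,3]&[3,3],\ [7,7]_2&[7,7]_6
\end{array}
\]

If $k$ is odd, then $h\le1$. Odd blocks occur only at $3$ and $7$, so there is
exactly one. The block $[9,3]$ can stand alone or be joined by $[4]$ or by
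$[2][5]$, giving $N=9,36,90$ with $k=3$. It can also be joined by $[2]$, giving
$N=18$ with $k=5$. The blocks $[3,3]$ and $[7,7]_2$ must be joined by $[2]$
alone, giving $N=6,14$ with $k=3$. The block $[7,7]_6$ cannot occur.

If $k=2$, then $h=2$. A nontrivial even character requires $[7,7]_3$ or two odd
blocks, and these contribute at least $3$. This leaves $[2][7,7]_3$ and
$[2][9,3][7,7]_2$, so $N=14$ or $126$. If $\chi$ is trivial, then $N$ is not
squarefree, so $[4]$ occurs. This leaves $[4][3][5]$, so $N=60$. All the triples
found in this case do satisfy $z=\infty$ and $e'/y=0$.

\medskip
\noindent\emph{Case 4: $z=\infty$, $e/x\ne0$ and $e'/y\ne0$.}
Now $n$ is prime to $6$, and all $x_p,y_p$ are finite. Besides $[2]$, $[3]$,
$[4]$, the available blocks are $[9]$, $[11]$, $[23]$, $[25]$ and
$[13,13]_{2,3,6}$. Call these \emph{large}; they are even and have
$|x_p|,|y_p|\ge5$. The blocks that are not large make up a divisor $M$ of $12$.
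Let $(u,v)$ be the value of $(4/x,3/y)$ for those blocks alone:
\[
\begin{array}{c|ccccc}
M&1\text{ or }6&2&3&4&12\\ \hline
(u,v)&(4,3)&(-8,-3)&(-2,-3)&(4,-3)&(-2,3)
\end{array}
\]
In each case $|u|+|v|\le11$. With no large block, the equation is $n=eu+e'v$, so
$n\in\{1,5,7,11\}$. Otherwise $n\le11/5$, so $n=1$. Two large blocks, or the
block $[25]$, would give $n\le11/19$. So there is exactly one large block, it is
not $[25]$, and the equation is $u/x_p+v/y_p=1$. This leaves ten linear
conditions on $(u,v)$.
\[
\begin{array}{c|c|c|c}
\text{large block}&k&\text{condition}&N\\ \hline
\text{none}&2&u+v=1&4,\ 12\\
\text{none}&6&v-u=5&2,\ 12\\
\text{none}&8&u-v=7&4\\
\text{none}&12&u+v=-11&2\\
{[9]}&2&v-u=5,\ 3\nmid M&18\\
{[11]}&2&u+v=-5&33\\
{[23]}&2&u+v=-11&46\\
{[13,13]_2}&2&u-v=7&52\\
{[13,13]_3}&2&2v-u=14&\text{none}\\
{[13,13]_6}&2&u+2v=-14&26
\end{array}
\]
The levels $33$ and $46$ fall under Lemma \ref{lem:squarefree} and are
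discarded. The other triples contain $[2]$ or $[4]$, so they have $z=\infty$ and
are solutions.

The triples from Lemma \ref{lem:squarefree} and Cases 1--4 together make up
Table \ref{table:zero}.
\end{proof}

\begin{mytable}\label{table:zero}
The nondegenerate triples with $\Snew=0$. There are $30$ with trivial character:
\[
\begin{array}{|c|l|}
\hline
k&N\\ \hline
2&1,2,3,4,5,6,7,8,9,10,12,13,16,18,22,25,28,60\\
4&1,2,3,4\\
6&1,2,12\\
8&1,4\\
10,\ 14&1\\
12&2\\ \hline
\end{array}
\]
The other $49$ follow. An entry $(N,f,d)$ stands for all characters modulo $N$
of conductor $f$ and order $d$ with $\chi(-1)=(-1)^k$. Their Conrey labels are
included for comparison with \cite{ross}.
{\small
\[
\begin{array}{|ccc|ccc|ccc|}
\hline
(N,f,d)&k&\text{labels}&(N,f,d)&k&\text{labels}&(N,f,d)&k&\text{labels}\\ \hline
(3,3,2)&3,5&2&(11,11,5)&2&3,4,5,9&(19,19,3)&2&7,11\\
(4,4,2)&3&3&(12,12,2)&2&11&(20,5,2)&2&9\\
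(5,5,2)&2,4&4&(13,13,2)&2&12&(21,21,2)&2&20\\
(5,5,4)&3&2,3&(13,13,3)&2&3,9&(25,5,2)&2&24\\
(6,3,2)&3&5&(14,7,2)&3&13&(26,13,6)&2&17,23\\
(7,7,3)&2&2,4&(14,7,3)&2&9,11&(27,9,3)&2&10,19\\
(7,7,6)&3&3,5&(15,5,2)&2&4&(32,8,2)&2&17\\
(8,8,2)&2&5&(15,15,4)&2&2,8&(36,3,2)&3&17\\
(9,3,2)&3&8&(17,17,2)&2&16&(52,13,2)&2&25\\
(9,9,3)&2&4,7&(17,17,4)&2&4,13&(90,3,2)&3&71\\
(10,5,2)&2&9&(18,3,2)&5&17&(126,21,2)&2&125\\ \hline
\end{array}
\]}
\end{mytable}

This list coincides with the one found by computer in \cite[Table 6.2]{ross}.

\end{document}
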